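# A General Framework for Learning Weakly Interacting Open Quantum Systems from Their Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time method for learning a local open quantum system from copies of its steady state, when interactions are weak compared with single-qubit dissipation. Detailed balance is not assumed, the interaction graph is unknown, and interactions may be long-ranged. The method divides the moment generating function of the stationarity residual by that of the state, and minimizes the resulting Stein discrepancy over a convex set of generators. It returns a rapidly mixing local Lindbladian whose steady state is close to the unknown one in trace distance. Matching lower bounds show that the number of copies is optimal up to constants in explicit parameter ranges. Under an explicit gap condition, the coefficients themselves are recovered from logarithmically many copies. In the weakly interacting regime, this answers a question of Bairey, Guo, Poletti, Lindner and Arad.

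## 1 Introduction

Learning a many-body system from equilibrium samples is by now well understood, both classically (Bresler, 2015) and for quantum Gibbs states (Haah et al., 2024; Bakshi et al., 2024a; Chen et al., 2025; Bergamaschi, 2026). Many systems, however, never reach equilibrium. A driven array of qubits with losses settles into a nonequilibrium steady state, and so does a spin network with asymmetric couplings. Bairey et al. (2020) showed numerically that local dynamics can be inferred from such a state, and asked for rigorous bounds on the number of measurements. Dettmer and Berg (2018) asked for methods that are efficient in samples and time for the classical problem.

Existing theory leaves two gaps. The results for Gibbs states use the fact that $\log\rho$ is a local Hamiltonian, and a steady state need not have this form. The recent guarantees for learning Lindbladians (Lewis et al., 2026; Arad et al., 2026; Möbus et al., 2026) require the learner to prepare states and observe their time evolution. To our knowledge, no polynomial-time guarantee was known from the steady state alone, even at weak coupling.

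Fix $k\ge2$ and $\Lambda\ge2$. On $n\ge 2$ qubits, consider the generator

$$L=\sum_{i=1}^nD_i+\sum_{1\le|A|\le k}V_A, \tag{1}$$

where $D_i$ is a Lindbladian on qubit $i$ and $V_A$ is a Lindbladian on the qubits in $A$. Both may contain Hamiltonian parts. Under $D_i$, the Bloch vector obeys $\dot x=b_i-\Gamma_ix$. Let $\|V_A\|$ be the operator norm induced by the Hilbert–Schmidt norm. For $q\in(0,1]$, let $\mathcal L_q$ consist of the lists of terms that satisfy:

- **(A1)** $x^T\Gamma_ix\ge1$ for all unit $x\in\mathbb R^3$, and $\|\Gamma_i\|\le\Lambda$.
- **(A2)** $\sum_{A\ni i}\|V_A\|^q\le\beta$ for every $i$.

Throughout, $0<\beta\le\beta_0$ for a sufficiently small constant $\beta_0=\beta_0(k)$. Thus $\mathcal L_q\subset\mathcal L_1$, and $\mathcal L_1$ is convex. At small coupling, (A2) with $q<1$ covers all bounded-degree graphs and all summable power laws. We receive $N$ copies of the steady state $\rho_L$ of an unknown $L\in\mathcal L_q$. Different generators can share a steady state, so the primary goal is to find a generator that reproduces $\rho_L$.

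This article introduces the cumulant Stein discrepancy (CSD) estimator for this task. At fixed confidence, its guarantees are as follows.

| Goal, to accuracy $\varepsilon$ | Copies | Matching lower bound for fixed small $\varepsilon$ |
|---|---|---|
| Trace distance, any bath ($q<1$) | $O\{(n/\varepsilon)^{2/(1-q)}\log n\}$ | Single-qubit Pauli measurements, $q<1/2$ |
| Trace distance, noisy bath ($q\le1$) | $O\{(n/\varepsilon^2)^{2/(2-q)}\log n\}$ | All measurements, $q<1$ |
| Coefficients, under a gap condition ($q<1$) | $O\{\varepsilon^{-2/(1-q)}\log n\}$ | Not claimed |

The estimator has three useful features. First, it uses only nonadaptive single-qubit measurements and needs neither the graph nor $q$. Second, the trace-distance bounds involve no identifiability condition or condition number. Third, the output prepares the learned state from any initial state in evolution time $O(\log(n/\varepsilon))$. We do not optimize $\beta_0$, and we make no claim at strong coupling.

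Another route is to learn local marginals and join them by local channels. Hu et al. (2026) do this for states prepared by shallow, locally reversible channel circuits. That approach uses a known lattice and returns a circuit rather than a generator. Our setting has no given geometry, and the relevant correlations can involve order $\log n$ qubits, so even an exhaustive search for them would take superpolynomial time.

Section 2 constructs the estimator, Section 3 states its properties, and Section 4 gives two examples. Appendix A treats noisy baths, and Appendix B contains the proofs.

## 2 A General Framework for Learning from Steady States

We derive a ratio formula in Section 2.1 and turn it into a convex program in Section 2.2. Section 2.3 explains how to find the correlations that enter the program.

### 2.1 A ratio formula for the stationarity residual

For $S\subset[n]$ and $\alpha\in\{1,2,3\}^S$, let $\sigma_\alpha$ be the corresponding Pauli string. The moments of a Hermitian operator $X$ are

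$$\mu(X)_S=(\operatorname{tr}\sigma_\alpha X)_\alpha\in(\mathbb R^3)^{\otimes S}.$$

The map $\mu$ is a linear bijection onto the space of arrays $f=(f_S)_{S\subset[n]}$. As in Ruelle (1969), we give this space the commutative product

$$(fg)_S=\sum_{T\subset S}f_T\otimes g_{S\setminus T}.$$

Arrays with $f_\emptyset=0$ are nilpotent, so all series below are finite. If $\operatorname{tr}\rho=1$, the *cumulants* of $\rho$ are $\kappa=\log\mu(\rho)$. The block $\kappa_S$ depends only on the marginal $\rho_S$. Writing $|\cdot|$ for the Euclidean norm, define

$$\|f\|_*=\max_i\sum_{S\ni i}|f_S|,\qquad \|f\|_\circ=\max_i\sum_{S\ni i}\frac{|f_S|}{|S|},\qquad \|V\|_{\rm loc}=\max_i\sum_{A\ni i}\|V_A\|.$$

Regard $b=(b_i)$ as an array supported on singletons. Put $(\Gamma f)_S=\sum_{i\in S}\Gamma_if_S$, where $\Gamma_i$ acts on the $i$th tensor factor. Let $\kappa^A$ retain the blocks of $\kappa$ whose index meets $A$.

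**Lemma 1 (Ratio formula).** *Let $\rho$ be Hermitian with trace one and cumulants $\kappa$. For $L$ of the form (1),*

$$\frac{\mu(L\rho)}{\mu(\rho)}=\Psi_L(\kappa):=b-\Gamma\kappa+\Phi_V(\kappa),\qquad \Phi_V(\kappa)=\sum_Ae^{-\kappa^A}V_A\big(e^{\kappa^A}\big), \tag{2}$$

*where $V_A$ acts on arrays through $\mu$. Moreover,*

$$L\rho=\sum_{S\ne\emptyset}G_S\otimes\rho_{S^c}, \tag{3}$$

*where $\|G_S\|_{\rm tr}\le|\Psi_L(\kappa)_S|$ and $\operatorname{tr}_iG_S=0$ for each $i\in S$.*

**Remark 1.** Without interactions, the solution of $\Psi_L(\kappa)=0$ is the array $r=(\Gamma_i^{-1}b_i)_i$ of stationary Bloch vectors. It has at most $n$ nonzero blocks, although the state may have exponentially many large moments.

Bairey et al. (2020) fit $L$ by making selected entries of the numerator $\mu(L\rho)$ small. Dividing by $\mu(\rho)$ removes the contribution of unrelated qubits. We show that the ratio is well approximated by polynomially many blocks, while (3) still controls the whole operator $L\rho$.

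### 2.2 Estimation by convex optimization

Let $\tilde\kappa$ be the cumulant estimate constructed in Section 2.3. For a failure probability $\delta\in(0,1)$, put

$$\tau=\sqrt{\log(2n/\delta)/N},$$

and assume $\tau\le1$.

**Definition 1A (CSD estimator).** Let $\mathcal C\subset\mathcal L_1$ be a known closed convex set containing the true generator. The estimator $\hat L$ is any solution, to additive accuracy $\tau$, of

$$\min_{L'\in\mathcal C}\ \|\Psi_{L'}(\tilde\kappa)\|_\circ. \tag{4}$$

Although $\Psi_{L'}(\kappa)$ is nonlinear in $\kappa$, it is linear in $L'$. For the default choice $\mathcal C=\mathcal L_1$, problem (4) is therefore a semidefinite program. Its objective is a Stein discrepancy: evaluated at exact cumulants, it vanishes at the steady state and bounds the distance to it (Theorem 1).

Minimization of Stein discrepancies has been used for unnormalized models (Barp et al., 2019), for probability ratios of count data under convex constraints (Banerjee et al., 2019), and for stationary diffusions (Lorch et al., 2024; Bleile et al., 2026).

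### 2.3 Structural constraints and selection of cumulants

The set $\mathcal C$ can encode a known bath, a known graph, purely Hamiltonian interactions or classical dynamics. None of this information is needed to estimate the cumulants.

We use the measurements of Huang et al. (2020). Measure each qubit of each copy in an independent, uniformly chosen Pauli basis. Record $Y_i=\pm3e_\alpha\in\mathbb R^3$ if basis $\alpha$ gives outcome $\pm1$. Let $\hat\mu_S$ be the sample mean of $\bigotimes_{i\in S}Y_i$, and let $\hat\kappa=\log\hat\mu$. Blocks of $\hat\kappa$ are computed only when needed.

Let $1\le|A|\le k$ and $0\le p\le2k$. Say that $(A;T_1,\dots,T_p)$ *produces* $S$, written $(A;T_1,\dots,T_p)\to S$, if

- $S$ and every $T_j$ meet $A$, and
- the sets $T_j\setminus A$ are disjoint and have union $S\setminus A$.

Set $a=150$ and $t_S=a^{|S|}\tau$.

**Definition 2 (Selected cumulants).** Start with $\mathcal F=\emptyset$. Repeatedly add to $\mathcal F$ a new set $S$ that is produced with all $T_j\in\mathcal F$ and satisfies $t_S\le1$ and $|\hat\kappa_S|>2t_S$. Stop when no such set remains, or when some qubit belongs to more than $2/\tau$ members of $\mathcal F$. Put $\tilde\kappa_S=\hat\kappa_S\mathbf 1\{S\in\mathcal F\}$.

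The search grows large sets from smaller ones, as in the learning of staircase functions (Abbe et al., 2021). There the hierarchical structure is assumed. Here it follows from stationarity.

## 3 Theory

We first study the discrepancy, then the selected cumulants, and finally the estimator. In Theorems 2–4, $C$ depends only on $k$ and $\Lambda$.

### 3.1 Theoretical properties of the discrepancy

For traceless Hermitian $X$, the Wasserstein norm $\|X\|_{W_1}$ of De Palma et al. (2021) is the maximum of $\operatorname{tr}OX$ over the following observables: for every $i$, $O$ is within $1/2$ in operator norm of an observable acting trivially on qubit $i$. In particular, $\|X\|_{\rm tr}\le2\|X\|_{W_1}$.

**Theorem 1.** *Let $L\in\mathcal L_1$. The equation $L\rho=0$ has a unique Hermitian solution $\rho_L$ of trace one, and $\rho_L$ is a state. For every state $\rho$ with cumulants $\kappa$,*

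$$\|e^{tL}\rho-\rho_L\|_{\rm tr}\le6ne^{-t/2},\qquad \|\rho-\rho_L\|_{W_1}\le3n\|\Psi_L(\kappa)\|_\circ.$$

**Remark 2.** The mixing bound is of a known type and is proved by the oscillation-norm method (Majewski and Zegarliński, 1995; Šmíd et al., 2025). The second bound combines Lemma 1 with the generator form of Stein's method (Barbour, 1988; Bresler and Nagaraj, 2019).

### 3.2 Theoretical properties of $\tilde\kappa$

**Theorem 2.** *Let $L\in\mathcal L_q$, and let $\kappa$ be the cumulants of $\rho_L$. With probability at least $1-\delta$,*

$$|\tilde\kappa_S-\kappa_S|\le\min\{|\kappa_S|,3t_S\}\quad\text{for all }S\ne\emptyset, \tag{5}$$

*and $\|\tilde\kappa-\kappa\|_*\le C\tau^{1-q}$.*

Bound (5) covers all $2^n-1$ blocks, including those that the search never examines. Thus cancellations among small sets cannot hide a large cumulant of higher order.

### 3.3 Properties of the CSD estimator

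**Theorem 3A.** *Let $L\in\mathcal L_q$. With probability at least $1-\delta$,*

$$\tfrac12\|\rho_{\hat L}-\rho_L\|_{\rm tr}\le\|\rho_{\hat L}-\rho_L\|_{W_1}\le Cn\,\tau^{1-q}.$$

*The program (4) is constructed in time $(nN)^{O_k(1)}$. For $\mathcal C=\mathcal L_1$, it is also solved in this time.*

To recover coefficients we need an identifiability condition. The following one involves only the known product state with cumulants $r$.

- **(A3)** All members of $\mathcal C$ have the same $D_i$. There is $\gamma>0$ such that $\|\Phi_{V'-V''}(r)\|_\circ\ge\gamma\|V'-V''\|_{\rm loc}$ for all $L',L''\in\mathcal C$.

**Theorem 4.** *Let $L\in\mathcal L_q$. If (A3) holds and $\beta\le\gamma/C$, then with probability at least $1-\delta$,*

$$\|\hat V-V\|_{\rm loc}\le C\gamma^{-1}\tau^{1-q}.$$

**Remark 3.** For $q<1$, the estimator recovers whatever is statistically recoverable, with polynomial overhead, even without (A3). Suppose some procedure uses $N_0$ copies to estimate a quantity $F(L')$ within $\xi$, with probability $2/3$, for every $L'\in\mathcal C$. If $\|\rho_{\hat L}-\rho_L\|_{\rm tr}<2/(3N_0)$, its output laws under $L$ and $\hat L$ are less than $1/3$ apart in total variation. Its two success events must then intersect, so $|F(\hat L)-F(L)|\le2\xi$.

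The rate in Theorem 3A, including its logarithm, cannot be improved with these measurements. Write $\tau_0=\sqrt{(\log n)/N}$.

**Theorem 5A.** *Fix $q,\zeta\in(0,1)$ and $\beta$. There is $c>0$ such that the following holds for all large $n$. Suppose $\tau_0^{-q}\le n^{1-\zeta}$ and $n\tau_0^{1-q}\le1$. Every estimator $\hat\rho$ based on single-qubit Pauli measurements of $N$ copies, even with adaptively chosen bases, satisfies*

$$\sup_{L\in\mathcal L_q}\mathbb P\big(\|\hat\rho-\rho_L\|_{\rm tr}\ge cn\tau_0^{1-q}\big)\ge1/2.$$

For $q<1/2$, this range includes every sufficiently small fixed accuracy. Appendix A gives a faster rate for noisy baths, with a lower bound for arbitrary measurements and all $q<1$.

## 4 Examples

### 4.1 Ising interactions with loss

Let every qubit decay to $|0\rangle$ at rate 2, so that $\Gamma_i=\operatorname{diag}(1,1,2)$. Let the interactions come from

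$$H=\sum_ih_i\sigma_i^1+\sum_{i<j}J_{ij}\sigma_i^1\sigma_j^1.$$

Bairey et al. (2020) study this type of model numerically on a chain. The blocks of $\Phi_V(r)$ have norms $2|h_i|$ and $2\sqrt2|J_{ij}|$, while the corresponding terms $V_A$ have norms $2|h_i|$ and $2|J_{ij}|$. Hence (A3) holds with $\gamma=1/\sqrt2$.

Suppose the qubits occupy unknown sites of $\mathbb Z^d$, and $|J_{ij}|\le J\operatorname{dist}(i,j)^{-\nu}$ with $\nu>d$. Choose $q\in(d/\nu,1)$. If $J$ and the $|h_i|$ are small enough, Theorem 4 recovers every row of couplings to $\ell_1$ error $\varepsilon$ from $O(\varepsilon^{-2/(1-q)}\log n)$ copies.

### 4.2 The asymmetric kinetic Ising model

In the model of Dettmer et al. (2016), spin $i$ flips at rate $1-x_i\tanh(h_i+\sum_jJ_{ij}x_j)$, up to a choice of time unit. Assume in- and out-degrees at most $d$, bounded fields, and $|J_{ij}|\le J$.

The rate is the sum of $1-dJ-x_i\tanh h_i$ and a term in $[0,2dJ]$ that depends on $d+1$ spins. For small $J$, the first part is a reset to a mixed state. The second is generated by jump operators proportional to $|x'\rangle\langle x|$. Thus, for any fixed $q$ and small enough $J$, the model satisfies the assumptions of Appendix A.

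Classical snapshots simulate our measurements, because outcomes in the other two Pauli bases are fair coins. Take $\mathcal C$ to consist of resets and jump terms of the above form. Theorem 3B then returns a classical spin-flip dynamics with total variation error $\varepsilon$ from $O\{(n/\varepsilon^2)^{2/(2-q)}\log n\}$ snapshots.

## Appendix A. Results Under a Noisy Bath

For $\eta\in(0,2/5]$, let $\mathcal L_q(\eta)$ consist of the members of $\mathcal L_q$ that satisfy:

- **(A4)** $x^Tb_i\le(1-\eta)x^T\Gamma_ix$ for all $i$ and all unit $x$.

Taking $x$ parallel to $r_i$ gives $|r_i|\le1-\eta$. The condition covers thermal damping at positive temperature. It is convex, and the S-lemma expresses it as a linear matrix inequality. In this appendix, $\beta_0$ and $C$ may also depend on $\eta$. Put $\lambda=7/\eta$ and

$$\|f\|_\pm^2=\sum_{S\ne\emptyset}|S|^{\pm1}\lambda^{2|S|}|f_S|^2.$$

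**Definition 1B.** Define $\hat L$ as in Definition 1A, with $\mathcal C\subset\mathcal L_1(\eta)$ and objective $\|\Psi_{L'}(\tilde\kappa)\|_-$.

**Theorem 3B.** *Let $L\in\mathcal L_q(\eta)$ with $0<q\le1$. With probability at least $1-\delta$,*

$$\|\rho_{\hat L}-\rho_L\|_{\rm tr}\le C\sqrt n\,\tau^{1-q/2}.$$

*For $\mathcal C=\mathcal L_1(\eta)$, the running time is $(nN)^{O_k(1)}$.*

**Theorem 5B.** *Fix $q,\zeta\in(0,1)$, $\eta$ and $\beta$. There is $c>0$ such that the following holds for all large $n$. Suppose $\tau_0^{-q}\le n^{1-\zeta}$ and $n\tau_0^{2-q}\le1$. Every estimator $\hat\rho$ based on any joint measurement of $N$ copies satisfies*

$$\sup_{L\in\mathcal L_q(\eta)}\mathbb P\big(\|\hat\rho-\rho_L\|_{\rm tr}\ge c\sqrt n\,\tau_0^{1-q/2}\big)\ge1/2.$$

## Appendix B. Technical Details and Proofs

Put $B=(a\lambda)^2$, where $\lambda=1$ if (A4) is not assumed. Constants $C_0$ depend only on $k$ and $B$. Call $\kappa$ *regular* if $\kappa_\emptyset=0$ and $\sum_{S\ni i}B^{|S|}|\kappa_S|\le2(B+1)$ for all $i$. By (A1),

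$$|S||f_S|\le|(\Gamma f)_S|\le\Lambda|S||f_S|. \tag{6}$$

We use four lemmas, proved in Section B.6. The proofs of Lemma 1 and Theorem 1 do not depend on them.

**Lemma A.** *If $L\in\mathcal L_q$, the cumulants $\kappa$ of $\rho_L$ satisfy, for every $i$,*

$$\sum_{S\ni i}B^{|S|}|\kappa_S-r_S|\le C_0\beta\le1,\qquad\sum_{S\ni i}B^{|S|}|\kappa_S|^q\le B+1.$$

*In particular, $\kappa$ is regular and $\|\kappa\|_*\le2$.*

**Lemma B.** *Let $\kappa,\kappa'$ be regular, and let each $U_A$ be a difference of Lindbladians on $A$.*

*(i) $\|\Phi_U(\kappa)-\Phi_U(\kappa')\|_\circ\le C_0\|U\|_{\rm loc}\|\kappa-\kappa'\|_*$.*

*(ii) There are numbers $M(S,T)\ge0$, vanishing when $|T|>|S|+k$, such that*

$$|\Phi_U(\kappa)_S-\Phi_U(\kappa')_S|\le\sum_TM(S,T)|\kappa_T-\kappa'_T|,$$

$$\sum_TB^{|S\setminus T|}M(S,T)\le C_0\|U\|_{\rm loc}|S|,\qquad\sum_SB^{|S\setminus T|}M(S,T)\le C_0\|U\|_{\rm loc}|T|.$$

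We take $\beta_0$ small enough that $C_0\beta_0\le1/(2a^k)$ for the constant in Lemma B. A family of sets is *connected* if its intersection graph is connected.

**Lemma C.** *Let $(T_j)$ be a finite indexed family of nonempty sets with weights $y_j\ge0$. Suppose*

$$y:=\max_i\sum_{j:T_j\ni i}2^{|T_j|}y_j\le1.$$

*For each $i$, the sum of $\prod_j y_j$ over connected subfamilies whose union contains $i$ is at most $y$.*

**Lemma D.** *With $\lambda=7/\eta$, let $\mathcal K$ be the convex set of arrays with $\kappa_\emptyset=0$ such that, for all $i$,*

$$|\kappa_{\{i\}}|\le1-3\eta/4,\qquad\sum_{S\ni i,\,|S|\ge2}B^{|S|}|\kappa_S|\le1.$$

*For $\kappa,\kappa'\in\mathcal K$, we have $\|\mu^{-1}(e^\kappa)-\mu^{-1}(e^{\kappa'})\|_{\rm tr}\le\|\kappa-\kappa'\|_+$.*

### B.1 Proof of Lemma 1

The map $V_A$ changes only the tensor indices in $A$. It therefore commutes with multiplication by arrays supported on subsets of $A^c$. Factoring $e^\kappa=e^{\kappa^A}e^{\kappa-\kappa^A}$ gives

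$$e^{-\kappa}V_A(e^\kappa)=e^{-\kappa^A}V_A(e^{\kappa^A}).$$

The same identity applies to $D_i$. Two blocks whose indices contain $i$ have product zero, so its contribution is

$$(1-\kappa^{\{i\}})D_i(1+\kappa^{\{i\}})=b_i-\Gamma_i\kappa^{\{i\}}.$$

Summing proves (2).

Let $g=\Psi_L(\kappa)$. Then $g_\emptyset=\operatorname{tr}L\rho=0$. Define $G_S=2^{-|S|}\sum_\alpha g_{S,\alpha}\sigma_\alpha$ on the qubits in $S$. Orthogonality of Pauli strings gives $\mu(G_S\otimes\rho_{S^c})=g_S\,\mu(\rho)$, with $g_S$ viewed as an array having one block. This proves (3). Finally, $\operatorname{tr}_iG_S=0$ for $i\in S$, and $\|G_S\|_{\rm tr}\le2^{|S|/2}\|G_S\|_{\rm HS}=|g_S|$. ∎

### B.2 Proof of Theorem 1

Write an observable as $O=O^0+\sum_{\alpha=1}^3\sigma_i^\alpha O^\alpha$, where the coefficients act trivially on $i$. Define

$$\partial_i(O)=\max_{|x|=1}\Big\|\sum_\alpha x_\alpha O^\alpha\Big\|,\qquad\partial(O)=\max_i\partial_i(O).$$

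The operator $\sum_\alpha x_\alpha O^\alpha$ is half the difference of the diagonal blocks of $O$ in the eigenbasis of $x\cdot\sigma_i$. Hence $\partial_i(O)\le\|O\|$.

Let $E_A$ be the normalized partial trace over $A$, tensored with the identity on $A$. Telescoping gives

$$\|O-E_AO\|\le3|A|\,\partial(O). \tag{7}$$

We have $V_A^\dagger E_AO=0$, and the diamond norm of $V_A$ is at most $2^k\|V_A\|$. Thus $\|V_A^\dagger O\|\le3k2^k\|V_A\|\partial(O)$.

Fix $i$, and let $R$ be the sum of the terms of $L$ that do not act on $i$. The map $e^{t(D_i+R)^\dagger}$ sends the coefficient combination $\sum_\alpha x_\alpha O^\alpha$ to

$$e^{tR^\dagger}\sum_\alpha(e^{-t\Gamma_i}x)_\alpha O^\alpha.$$

Since $e^{tR^\dagger}$ is a contraction and $\|e^{-t\Gamma_i}\|\le e^{-t}$, it contracts $\partial_i$ by $e^{-t}$. For $O_t=e^{tL^\dagger}O$, Duhamel's formula and a maximum over $i$ give

$$\partial(O_t)\le e^{-t}\partial(O)+3k2^k\beta\int_0^te^{-(t-s)}\partial(O_s)\,ds.$$

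If $3k2^k\beta\le1/2$, Grönwall's inequality yields $\partial(O_t)\le e^{-t/2}\partial(O)$.

By (7) with $A=[n]$, every traceless Hermitian $X$ satisfies $\|e^{tL}X\|_{\rm tr}\le3ne^{-t/2}\|X\|_{\rm tr}$. A steady state exists in finite dimension, so uniqueness and the mixing bound follow.

Now let $O$ be admissible in the definition of $W_1$, so that $\partial(O)\le1/2$. In the term indexed by $S$ in (3), choose $i\in S$ and subtract $E_{\{i\}}O_t$, which has zero pairing with $G_S\otimes\rho_{S^c}$. Then

$$|\operatorname{tr}O(\rho_L-\rho)|=\Big|\int_0^\infty\operatorname{tr}(O_tL\rho)\,dt\Big|\le\int_0^\infty\tfrac32e^{-t/2}dt\sum_S|\Psi_L(\kappa)_S|\le3n\|\Psi_L(\kappa)\|_\circ.\qquad∎$$

### B.3 Proof of Theorem 2

**Estimation of individual blocks.** The vector $\bigotimes_{i\in S}Y_i$ has mean $\mu(\rho_L)_S$ and norm $3^{|S|}$. The expected error of its sample mean is at most $3^{|S|}/\sqrt N$. By the bounded differences inequality,

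$$\mathbb P\big\{|\hat\mu_S-\mu(\rho_L)_S|>3^{|S|}(1+\sqrt{2x})/\sqrt N\big\}\le e^{-x}.$$

Take $x=|S|\log(2n/\delta)$. The failure probabilities sum to at most $e^{\delta/2}-1\le\delta$. We work on the complementary event, on which $|\hat\mu_S-\mu(\rho_L)_S|\le9^{|S|}\tau$ for all $S$.

Fix $S$ with $t_S\le1$, and restrict all arrays to subsets of $S$. Restriction preserves products, and $\|f\|_1=\sum_{T\subset S}|f_T|$ is submultiplicative. Lemma A gives $\|\kappa\|_1\le2|S|$. Hence $z=(\hat\mu-e^\kappa)e^{-\kappa}$ satisfies

$$\|z\|_1\le(10e^2)^{|S|}\tau\le74^{|S|}\tau\le1/2.$$

Since $\hat\kappa-\kappa=\log(1+z)$, we get $|\hat\kappa_S-\kappa_S|\le2\|z\|_1\le t_S$.

Every selected set therefore has $|\kappa_S|>t_S$ and satisfies (5). Because $\|\kappa\|_*\le2$, the second stopping rule in Definition 2 is never triggered.

**Sets that are not selected.** Let $\kappa'_S=\kappa_S\mathbf 1\{S\in\mathcal F\}$, and put

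$$\Delta=\max_Sa^{-|S|}|\kappa_S-\kappa'_S|.$$

Consider a nonempty $S\notin\mathcal F$. If $t_S>1$, then $|\kappa_S|\le2t_S$. If $t_S\le1$ and $S$ is produced from $\mathcal F$, then $S$ failed the threshold test, so $|\kappa_S|\le3t_S$.

In the remaining case, $S$ is not produced from $\mathcal F$. Singletons are always produced, so $b_S=0$. Also $\Phi_V(\kappa')_S=0$, by the expansion (10) below. Stationarity gives

$$(\Gamma\kappa)_S=\Phi_V(\kappa)_S-\Phi_V(\kappa')_S.$$

By (6) and Lemma B(ii), $|\kappa_S|\le C_0\beta a^{|S|+k}\Delta\le a^{|S|}\Delta/2$.

The three cases give $\Delta\le\max\{3\tau,\Delta/2\}$. Thus $\Delta\le3\tau$, which proves (5). It follows that $\tilde\kappa$ is regular and that

$$|\tilde\kappa_S-\kappa_S|\le3a^{|S|}\tau^{1-q}|\kappa_S|^q.$$

Summing with Lemma A gives $\|\tilde\kappa-\kappa\|_*\le3(B+1)\tau^{1-q}$. ∎

### B.4 Proofs of Theorems 3A, 4 and 3B

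We work on the event of Theorem 2.

**Theorem 3A.** By (6) and Lemma B(i), every $L'\in\mathcal L_1$ satisfies

$$\|\Psi_{L'}(\tilde\kappa)-\Psi_{L'}(\kappa)\|_\circ\le(\Lambda+1)\|\tilde\kappa-\kappa\|_*.$$

Apply this to $L$ and $\hat L$. Since $\Psi_L(\kappa)=0$ and $\hat L$ is optimal to accuracy $\tau$,

$$\|\Psi_{\hat L}(\kappa)\|_\circ\le2(\Lambda+1)\|\tilde\kappa-\kappa\|_*+\tau\le C\tau^{1-q}. \tag{8}$$

Theorem 1, applied to $\hat L$ and $\rho_L$, gives the error bound.

For the running time, note that $1/\tau\le\sqrt N$. Each qubit lies in $O(\sqrt N)$ selected sets, so at most $n^kN^{O(k)}$ tuples are considered. Any estimated block has $a^{|S|}\le\sqrt N$ and is computed in time $N\cdot2^{O(|S|)}$. By (10), $\Psi_{L'}(\tilde\kappa)$ has polynomially many nonzero blocks, each of dimension $N^{O(k)}$. Being a Lindbladian on $A$ is a semidefinite constraint of constant size. Thus (4) has polynomial size and a bounded feasible set, and the ellipsoid method solves it to accuracy $\tau$. ∎

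**Theorem 4.** Let $U=\hat V-V$. The terms $D_i$ agree, so $\Phi_U(\kappa)=\Psi_{\hat L}(\kappa)$. By (A3) and Lemmas A and B(i),

$$\gamma\|U\|_{\rm loc}\le\|\Phi_U(r)\|_\circ\le\|\Psi_{\hat L}(\kappa)\|_\circ+C_0^2\beta\|U\|_{\rm loc}.$$

If $C_0^2\beta\le\gamma/2$, the result follows from (8). ∎

**Theorem 3B.** By (5) and Lemma A,

$$\|\tilde\kappa-\kappa\|_+^2\le9\tau^{2-q}\sum_i\sum_{S\ni i}(a\lambda)^{2|S|}|\kappa_S|^q\le9(B+1)n\tau^{2-q}.$$

Let $f,f'$ be regular and $L'\in\mathcal L_1(\eta)$. We have $\lambda^{|S|}\le B^{|S\setminus T|}\lambda^{|T|}$. The Cauchy–Schwarz inequality and the row bound in Lemma B(ii) give

$$\frac{\lambda^{2|S|}}{|S|}|\Phi_{V'}(f)_S-\Phi_{V'}(f')_S|^2\le\frac12\sum_TB^{|S\setminus T|}M(S,T)\lambda^{2|T|}|f_T-f'_T|^2.$$

Summing with the column bound yields $\|\Phi_{V'}(f)-\Phi_{V'}(f')\|_-\le\frac12\|f-f'\|_+$. With (6), this gives

$$\tfrac12\|f-f'\|_+\le\|\Psi_{L'}(f)-\Psi_{L'}(f')\|_-\le(\Lambda+\tfrac12)\|f-f'\|_+.$$

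Let $\kappa^\sharp$ be the cumulants of $\rho_{\hat L}$. They are regular, by Lemma A with $q=1$. Therefore

$$\|\kappa^\sharp-\tilde\kappa\|_+\le2\|\Psi_{\hat L}(\tilde\kappa)\|_-\le2\|\Psi_L(\tilde\kappa)\|_-+2\tau\le(2\Lambda+1)\|\tilde\kappa-\kappa\|_++2\tau.$$

Since $1/B\le\eta/4$, Lemma A and (A4) put both $\kappa$ and $\kappa^\sharp$ in $\mathcal K$. Lemma D and the triangle inequality give the error bound. The running time is bounded as before. ∎

### B.5 Proofs of Theorems 5A and 5B

Constants here may depend on all the fixed parameters, but not on a small $c_0\in(0,1]$ chosen at the end. In both theorems $n\tau_0^{2-q}\le1$, so $\tau_0\to0$.

**A family of graphs.** Put

$$\theta=c_0\tau_0,\qquad d=\lfloor\beta(2\theta)^{-q}\rfloor,\qquad\ell=\lfloor n/(2d)\rfloor,\qquad E=d^2\ell.$$

For large $n$, we have $d\ge1$, $d\theta\le1$, $\ell\ge n^{3\zeta/4}$ and $E\asymp n\theta^{-q}$.

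Take $d$ left groups and $d$ right groups of $\ell$ sites each. Join each left group to each right group by a perfect matching, and leave the other sites isolated. This gives $(\ell!)^{d^2}\ge(\ell/e)^E$ graphs, each with $E$ edges. At most $2^E\ell^{E/2}$ of them share $E/2$ or more edges with a given one. Greedy selection yields a family $\mathcal G$ with

$$\log|\mathcal G|\ge(\zeta/4)E\log n,\qquad|G\setminus G'|\ge E/2\quad(G\ne G').$$

**The dynamics.** Let each spin $s_i\in\{\pm1\}$ reset to $+1$ at rate 1, and let each edge of $G$ flip both endpoints at rate $\theta$. Call the stationary law $Q_G$. Let $P_G$ be the law of $y=(s_i\xi_i)_i$, where $s\sim Q_G$ and the $\xi_i$ are independent signs of mean $1/\sqrt3$. A spin is the product of its last reset value and the subsequent flips. Hence $P_G$ is the stationary law when the reset values are distributed as $\xi_i$.

Both chains are realized by

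$$D_i(X)=\omega\otimes\operatorname{tr}_iX-X,\qquad V_e(X)=\theta(F_eXF_e-X),$$

where $F_e$ flips both endpoints in the eigenbasis of the reset state $\omega$. Here $\Gamma_i=I$ and $\|V_e\|=2\theta$, so (A1) and (A2) hold.

- For Theorem 5A, let $\omega$ be the pure state with Bloch vector $(1,1,1)/\sqrt3$. The steady state is $Q_G$ in its eigenbasis. Given $s$, a measurement of qubit $i$ in any Pauli basis has mean $s_i/\sqrt3$.
- For Theorem 5B, let $\omega$ have Bloch vector $(0,0,1/\sqrt3)$. Then (A4) holds, and the steady state is the diagonal state $P_G$.

In both cases the data can be simulated from $N$ independent samples of $P_G$.

The stationarity equations give $\mathbb Es_i=m:=(1+2d\theta)^{-1}\ge1/3$ at nonisolated sites. For two such sites,

$$\mathbb Es_is_j=\frac{m}{1+2\theta(d-\mathbf 1\{ij\in G\})}.$$

Thus $\operatorname{Cov}(y_i,y_j)$ is zero off $G$ and at least $c\theta$ on $G$. All the $P_G$ have the same one-site marginals. Let $P_0$ be their product, and let $\phi_i$ be $y_i$ standardized.

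**The information bound.** We claim that

$$\chi^2(P_G\|P_0)\le C\theta^2E. \tag{9}$$

Let $\kappa$ be the cumulants of the diagonal state $P_G$. Let $\kappa'$ be their singleton part, and put $w_S=2^{|S|}|\kappa_S-\kappa'_S|$. For $|S|\ge2$, the block $\Phi_V(\kappa')_S$ vanishes unless $S\in G$, and then its norm is at most $C\theta$. Stationarity, (6) and the row bound in Lemma B(ii) give $\max w_S\le C\theta+\frac12\max w_S$. Combining this with Lemma A,

$$\max_Sw_S\le C\theta,\qquad\max_i\sum_{S\ni i}2^{|S|}w_S\le C\theta^{1-q}.$$

The centered moments of $y$ are the coefficients of $e^{\kappa-\kappa'}$, and $\operatorname{Var}y_i\ge2/3$. Parseval's identity gives

$$1+\chi^2(P_G\|P_0)=\sum_S\Big(\mathbb E_G\prod_{i\in S}\phi_i\Big)^2\le\sum_S\sum_{\pi,\pi'}\prod_{T\in\pi}w_T\prod_{T\in\pi'}w_T,$$

where $\pi,\pi'$ range over partitions of $S$.

Color the blocks of $\pi$ and $\pi'$ differently, and split the resulting family into connected components. The right side is then at most $e^Z$, where $Z$ is the total weight of nonempty connected pairs. A connected pair has at least two blocks, and some block can be removed without disconnecting the rest. The remainder determines that block: it consists of the sites covered only once, and has the missing color. Lemma C, applied to two colored copies of each set, gives

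$$Z\le C\theta\cdot n\cdot C\theta^{1-q}.$$

Since $n\theta^{2-q}\le1$ and $n\theta^{2-q}\asymp\theta^2E$, this proves (9).

**Separation for Theorem 5A.** Put $v=\theta E\asymp n\theta^{1-q}$, which is at most $1/12$ if $c_0$ is small. Identify a configuration with its set $x$ of negative spins. Balancing creation against resets gives $Q_G(x\ne\emptyset)\le\mathbb E|x|\le2v$.

For $e\in G$, the state $x=e$ has exit rate $2+v$ and is entered from $\emptyset$ at rate $\theta$. Hence

$$Q_G(x=e)\ge\frac{\theta(1-2v)}{2+v}\ge\frac\theta3.$$

The set $\{|x|\ge2,\ x\notin G\}$ is entered only by an edge flip from a nonempty state, so its inflow is at most $2v^2$. Each two-element member leaves the set at rate at least 2. Thus $Q_G(|x|=2,\ x\notin G)\le v^2$. Using the event $\{x\in G\setminus G'\}$, we obtain

$$\operatorname{TV}(Q_G,Q_{G'})\ge v/6-v^2\ge cn\theta^{1-q}.$$

**Separation for Theorem 5B.** Let

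$$f=|G\setminus G'|^{-1/2}\sum_{ij\in G\setminus G'}\phi_i\phi_j,\qquad z=\frac{dP_G}{dP_0}-\frac{dP_{G'}}{dP_0}.$$

The covariance formula gives $\mathbb E_0fz\ge c\theta\sqrt E$. A quadratic polynomial in independent signs, each value having probability at least $1/5$, satisfies $\mathbb E f^4\le C(\mathbb Ef^2)^2$ (O'Donnell, 2014, Chapter 10). Here $\mathbb E_0f^2=1$. Splitting at $|f|=K$ and using (9),

$$c\theta\sqrt E\le K\,\mathbb E_0|z|+K^{-1}(\mathbb E_0f^4)^{1/2}(\mathbb E_0z^2)^{1/2}\le K\,\mathbb E_0|z|+CK^{-1}\theta\sqrt E.$$

A large constant $K$ gives $\operatorname{TV}(P_G,P_{G'})\ge c\sqrt n\,\theta^{1-q/2}$.

**Conclusion.** Draw $G$ uniformly from $\mathcal G$. By (9), its mutual information with the data is at most $CN\theta^2E=Cc_0^2E\log n$. For small $c_0$, this is at most $\frac14\log|\mathcal G|$. Fano's inequality shows that every decoder errs with probability at least $1/2$. An estimate whose error is less than half the separation identifies $G$. Both theorems follow. ∎

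### B.6 Proofs of Lemmas A–D

We first expand $\Phi_U$. Since $k+1$ sets meeting $A$ cannot be disjoint, each exponential in (2) stops at degree $k$. A term of the expansion has the form

$$\kappa_{T_1}\cdots\kappa_{T_j}\,U_A(\kappa_{T_{j+1}}\cdots\kappa_{T_p}),$$

with coefficient $\pm1/\{j!(p-j)!\}$. The map $U_A$ changes only indices in $A$, and its output has zero partial trace over $A$. The $S$-block of the term therefore vanishes unless $(A;T_1,\dots,T_p)\to S$. Its norm is at most $\|U_A\|\prod_j|\kappa_{T_j}|$. As $2^p/p!\le2$,

$$|\Phi_U(\kappa)_S|\le2\sum_{p=0}^{2k}\ \sum_{(A;T_1,\dots,T_p)\to S}\|U_A\|\prod_j|\kappa_{T_j}|. \tag{10}$$

Put $y_T=\max\{|\kappa_T|,|\kappa'_T|\}$. Replacing one factor at a time also gives the difference bound in Lemma B(ii), with

$$M(S,T)=4k\sum_{p=1}^{2k}\ \sum_{(A;T,T_2,\dots,T_p)\to S}\|U_A\|\prod_{j\ge2}y_{T_j}. \tag{11}$$

We need one summation estimate. For nonnegative scalar arrays $w,y^1,\dots,y^p$ and any site $i$,

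$$\sum_{S\ni i}\frac1{|S|}\sum_{(A;T_1,\dots,T_p)\to S}w_A\prod_jy^j_{T_j}\le2^k(p+1)k^p\|w\|_*\prod_j\|y^j\|_*. \tag{12}$$

Indeed, a tuple produces at most $2^k$ sets, and summing $y^j_{T_j}$ over sets meeting $A$ costs at most $k\|y^j\|_*$. This handles the terms with $i\in A$. Otherwise $i\in T_j$ for some $j$. Then $|S|\ge\max\{1,|T_j|-k+1\}\ge|T_j|/k$, while the sum of $w_A$ over sets meeting $T_j$ is at most $|T_j|\|w\|_*$. The factors $|T_j|$ cancel, which proves (12).

**Proof of Lemma A.** We use a fixed-point argument of the kind introduced for ground states by Kirkwood and Thomas (1983); see also Bravyi et al. (2008).

Choose $v_A\in(0,1]$ with $v_A\ge\|V_A\|$ and $\sum_{A\ni i}v_A^q\le2\beta$ for all $i$. Put $u(S)=1$ for singletons. For $|S|\ge2$, let $u(S)$ be the largest value of $\prod v_A$ over connected families covering $S$. Joining such families shows that

$$(A;T_1,\dots,T_p)\to S\quad\Longrightarrow\quad u(S)\ge v_A\prod_ju(T_j).$$

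Thus $W(S)=B^{|S|}u(S)^{q-1}$ satisfies $W(S)\le B^kv_A^{q-1}\prod_jW(T_j)$.

Let $\|f\|_W=\max_i\sum_{S\ni i}W(S)|f_S|$. Consider the ball of arrays with $f_\emptyset=0$ and $\|f-r\|_W\le1$. Since $|r_i|\le1$, we have $\|f\|_W\le B+1$ on this ball. Apply (6), (10) and (12), with $w_A=v_A^q$ and $y^j_T=W(T)|f_T|$. They give

$$\|\Gamma^{-1}\Phi_V(f)\|_W\le C_0\beta\le1.$$

By Brouwer's theorem, $f\mapsto r+\Gamma^{-1}\Phi_V(f)$ has a fixed point in the ball. By Lemma 1, the trace-one operator $\mu^{-1}(e^f)$ is annihilated by $L$. By Theorem 1 it equals $\rho_L$, so $f=\kappa$. Since $W(S)\ge B^{|S|}$, the first bound follows.

Next apply Lemma C to the sets $A$ with weights $(1+B)^kv_A^q$. Its hypothesis holds for small $\beta_0$. The sum of $B^{|S|}$ over subsets of a union of $j$ such sets is at most $(1+B)^{kj}$. Therefore $\sum_{S\ni i}B^{|S|}u(S)^q\le B+1$. Hölder's inequality now gives

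$$\sum_{S\ni i}B^{|S|}|\kappa_S|^q=\sum_{S\ni i}\{W(S)|\kappa_S|\}^q\{B^{|S|}u(S)^q\}^{1-q}\le B+1.\qquad∎$$

**Proof of Lemma B.** Part (i) follows from (11) and (12), with $y^1_T=|\kappa_T-\kappa'_T|$.

For (ii), every tuple in (11) has $T\subset S\cup A$ and $B^{|S\setminus T|}\le B^k\prod_{j\ge2}B^{|T_j|}$. Given $A,T_2,\dots,T_p$, either of $S,T$ determines the other outside $A$, leaving at most $2^k$ choices. By regularity, each sum of $B^{|T_j|}y_{T_j}$ over sets meeting $A$ is at most $4k(B+1)$. Finally, $A$ meets both $S$ and $T$. Summing $\|U_A\|$ therefore costs at most $|S|\|U\|_{\rm loc}$ in a row and $|T|\|U\|_{\rm loc}$ in a column. ∎

**Proof of Lemma C.** Induct on the largest number of members allowed in a subfamily. Given a connected subfamily covering $i$, remove a member $T_j\ni i$. The remaining components have disjoint unions, and each meets $T_j$. They can therefore be assigned to distinct sites of $T_j$. By induction, the total weight is at most $\sum_{j:T_j\ni i}y_j(1+y)^{|T_j|}\le y$. ∎

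**Proof of Lemma D.** We first show that small shifts of the Bloch vectors preserve positivity. The induction is in the spirit of the separability argument of Bakshi et al. (2024b).

Let $\kappa\in\mathcal K$, and let $h$ be supported on singletons with $|h_i|\le\eta/4$. Write $\rho=\mu^{-1}(e^{\kappa+h})$. For $i\in U$, its partial traces satisfy

$$\rho_U=\omega_i\otimes\rho_{U\setminus i}+\sum_{i\in S\subset U,\ |S|\ge2}K_S\otimes\rho_{U\setminus S}.$$

Here $\omega_i=\frac12\{I+(\kappa_{\{i\}}+h_i)\cdot\sigma\}\succeq\frac\eta4I$. The operator $K_S=2^{-|S|}\sum_\alpha\kappa_{S,\alpha}\sigma_\alpha$ has norm at most $2^{-|S|}3^{|S|/2}|\kappa_S|\le|\kappa_S|$.

We claim that $\rho_U\succeq\frac\eta8I_i\otimes\rho_{U\setminus i}\succeq0$, starting from $\rho_\emptyset=1$. If this holds for smaller sets, then

$$K_S\otimes\rho_{U\setminus S}\succeq-|\kappa_S|(8/\eta)^{|S|-1}I_i\otimes\rho_{U\setminus i}.$$

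Since $B\ge8/\eta$, these coefficients sum to at most $\eta/8$. This proves the claim, so $\mu^{-1}(e^{\kappa+h})$ is a state.

Now choose the $h_i$ independently and uniformly from the six vectors $\pm(\sqrt3/\lambda)e_\alpha$. Then $|h_i|\le\eta/4$, $\mathbb Eh_i=0$ and $\mathbb Eh_ih_i^T=\lambda^{-2}I$. For an array $x$ with $x_\emptyset=0$, put

$$P(h)=\sum_S\lambda^{2|S|}\Big\langle x_S,\bigotimes_{i\in S}h_i\Big\rangle.$$

Orthogonality gives $\mathbb E\{P(h)e^h\}=x$ and $\mathbb EP(h)^2=\sum_S\lambda^{2|S|}|x_S|^2$. Consequently,

$$\|\mu^{-1}(xe^\kappa)\|_{\rm tr}=\big\|\mathbb E\{P(h)\mu^{-1}(e^{\kappa+h})\}\big\|_{\rm tr}\le\mathbb E|P(h)|\le\|x\|_+.$$

The operator on the left is the derivative of $\mu^{-1}(e^\kappa)$ in the direction $x$. Integrating along the segment from $\kappa$ to $\kappa'$ proves the lemma. ∎
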